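\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\allowdisplaybreaks

\title{Global acceleration of the heavy ball method:\\ sharp rates and step sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a dimension-free energy formula for the heavy ball method whose range of validity grows with the smoothness of the objective function. It shows that the unmodified method accelerates globally. On strongly convex functions with condition number $\kappa$, $p$ Lipschitz derivatives, and a normalized initial gap, the best constant parameters require $\Theta(\kappa^{(p+1)/(2p)})$ iterations per digit of accuracy. On analytic functions they require $\Theta(\sqrt\kappa\log\kappa)$. The lower bounds hold in dimension one. With increasing momentum, a Lipschitz Hessian suffices for the optimal rate $O(1/k^2)$. Without convexity, we extend convergence on coercive semialgebraic functions with locally Lipschitz gradients to step sizes $\alpha$ and momenta $\beta$ such that $1-\beta\ge\alpha^s$, for any $s<3/2$. The exponent $3/2$ is sharp.
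\end{abstract}

\section{Introduction}

Polyak's heavy ball method \cite{Polyak} seeks a minimizer of a differentiable function $f:\R^n\to\R$ through the recursion
\begin{equation}\label{eq:hb}
x_{k+1}=x_k+\beta(x_k-x_{k-1})-\alpha\nabla f(x_k),\qquad k\in\N,
\end{equation}
with step size $\alpha>0$ and momentum $\beta\in(-1,1)$. We call $1-\beta$ the friction. On a quadratic function with curvatures in $[\mu,L]$ and $\kappa:=L/\mu$, the method gains a digit of accuracy every $O(\sqrt\kappa)$ iterations, against $O(\kappa)$ for the gradient method.

The standard global theory cannot see this gain. For convex \cite{GFJ} and nonconvex functions \cite{ZK,iPiano} alike, it requires
\begin{equation}\label{eq:classical}
\alpha L=O(1-\beta).
\end{equation}
So does the length formula of Josz, Lai, and Li \cite[Lemmas 2.2 and 3.1]{JLL} for semialgebraic functions with locally Lipschitz gradients, which is our starting point. Under \eqref{eq:classical}, the function $\mu x^2/2$ already takes $\Omega(\kappa)$ iterations per digit. We ask how small the friction can really be, and how much acceleration follows.

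Three lines of work bear on this question. The first is negative. Lessard, Recht, and Packard \cite{LRP} found a strongly convex function on which Polyak's tuning cycles. Goujaud, Taylor, and Dieuleveut \cite{GTD} showed that, in dimension at least two, no constant parameters beat the order $\kappa$ on all strongly convex functions with Lipschitz gradients. They posed dimension one as an open problem \cite{GTD2}. They also extended their result to smoother functions. That extension dilates the cycle, and so lets the initial gap $f(x_0)-\inf f$ be arbitrarily large.

The second line of work obtains acceleration under restrictions or for other algorithms. It covers iterates near a minimizer \cite{Polyak,KW}, Hessians with special structure \cite{WLWH}, and restarted methods \cite{LL,MT}. Zhang, Sra, and Jadbabaie \cite{ZSJ} interpolate between $\kappa$ and $\sqrt\kappa$ by replacing \eqref{eq:hb} with Runge--Kutta schemes of increasing order.

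The third comes from numerical integration. For $\beta=1$, the recursion \eqref{eq:hb} is a symplectic integrator, and these nearly conserve a modified energy \cite{BG,HLW}. This was brought to optimization in \cite{FJV,MJ}. The closest antecedent of our work is due to Muehlebach and Jordan \cite{MJ}. For analytic functions, they use an exponentially accurate modified energy to estimate regions of attraction, and they obtain rates from the linearization at the minimizer.

We determine the worst-case behavior of \eqref{eq:hb} at every integer level of smoothness, once the initial gap is normalized. With $L=1$, the answer is as follows.
\begin{center}
\begin{tabular}{lcc}
\toprule
Smoothness & Least safe friction & Iterations per digit\\
\midrule
Lipschitz gradient & $\Theta(\alpha)$ & $\Theta(\kappa)$\\
Lipschitz gradient and Hessian & $\Theta(\alpha^{3/2})$ & $\Theta(\kappa^{3/4})$\\
$p$ Lipschitz derivatives & $\Theta(\alpha^{(p+1)/2})$ & $\Theta(\kappa^{(p+1)/(2p)})$\\
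Analytic & $\exp(-\Theta(1/\sqrt\alpha))$ & $\Theta(\sqrt\kappa\log\kappa)$\\
\bottomrule
\end{tabular}
\end{center}
The upper bounds hold from the first iteration, with constants independent of the dimension. The lower bounds hold in dimension one, so the first row answers the question of \cite{GTD2} mentioned above. To our knowledge, the complexities in the other rows are new. We also show that momentum $k/(k+b)$ with $b>3$ attains the optimal rate $O(1/k^2)$ on convex functions as soon as the Hessian is Lipschitz. Finally, we prove that semialgebraicity is worth almost one derivative: for coercive functions in the class studied in \cite{JLL}, the critical exponent of the friction is $3/2$ rather than $1$.

Section \ref{sec:results} states the energy formula and derives the convergence results. Section \ref{sec:energy} proves the formula, and Section \ref{sec:conclusion} concludes. The counterexamples and a semialgebraic estimate are in the Appendix.

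\section{Convergence results}\label{sec:results}

Let $\N:=\{0,1,\ldots\}$. We write $\|\cdot\|$ for the Euclidean norm and for the induced norm of multilinear forms, and $B(x,r)$ for a closed ball. The letters $c$ and $C$ denote small and large positive constants that may change from line to line. Unless stated otherwise, they depend only on the order $p$ defined next.

Let $p\in\{1,2,\ldots\}\cup\{\infty\}$ and $L,r>0$. We say that $(f,x_0)$ is a \emph{problem of order $p$ with constants $L,r$} if $f:\R^n\to\R$ is differentiable and bounded below, $f(x_0)-\inf f\le Lr^2$, and
\[
D^jf\text{ is Lipschitz on }B(x,r)\text{ with constant }(j-1)!\,L/r^{j-1}
\]
for all integers $1\le j\le p$ and all $x$ in $X:=\{f\le\inf f+4Lr^2\}$. If the derivative bounds hold everywhere, then any $x_0$ is allowed after replacing $L$ by $\max\{L,(f(x_0)-\inf f)/r^2\}$. Throughout, the initial velocity is required to satisfy
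\begin{equation}\label{eq:init}
\|x_0-x_{-1}\|\le\alpha\|\nabla f(x_0)\|,
\end{equation}
which includes the usual choice $x_{-1}=x_0$.

Replacing $f$ by $(f(r\,\cdot)-\inf f)/(Lr^2)$ and $\alpha$ by $\alpha L$ yields a \emph{normalized} problem, in which $L=r=1$ and $\inf f=0$. We set
\[
h:=\sqrt\alpha,\qquad \delta:=1-\beta,\qquad g_k:=\nabla f(x_k),\qquad v_k:=(x_k-x_{k-1})/h,
\]
so that \eqref{eq:hb} becomes
\begin{equation}\label{eq:xv}
v_{k+1}=\beta v_k-hg_k,\qquad x_{k+1}=x_k+hv_{k+1}.
\end{equation}
The mechanical energy and the size of the motion are
\[
H(x,v):=f(x)+\|v\|^2/2,\qquad \rho(x,v):=(\|v\|^2+\|\nabla f(x)\|^2)^{1/2},
\]
and $H_k,\rho_k$ denote their values at $(x_k,v_k)$. In a normalized problem, a step of length $\min\{1,\|\nabla f(x)\|\}$ against the gradient shows that $\|\nabla f\|^2\le\max\{2f,4f^2\}\le16f$ on $X$. Hence
\begin{equation}\label{eq:basic}
\rho^2\le16H\ \text{ whenever }H\le4,\qquad H_0\le(1+8h^2)f(x_0).
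\end{equation}
Our results are expressed with the functions
\[
\tau_p(h):=\begin{cases}h^{p+1}&\text{if }p<\infty,\\ e^{-1/h}&\text{if }p=\infty,\end{cases}
\qquad
N_p(\kappa):=\begin{cases}\kappa^{(p+1)/(2p)}&\text{if }p<\infty,\\ \sqrt\kappa\log(e\kappa)&\text{if }p=\infty.\end{cases}
\]

The following lemma is the main tool. It does not assume convexity, and it is proved in Section \ref{sec:energy}.

\begin{lemma}[Energy formula]\label{lem:energy}
Consider a normalized problem of order $p$. If $h\le c$ and $\tau_p(Ch)\le\delta\le h$, then $H_k\le4$ for all $k\in\N$, and there are numbers $W_k$ such that $H_k/2\le W_k\le3H_k/2$, $|W_k-f(x_k)|\le\rho_k^2$, and
\[
\boxed{W_{k+1}\le W_k-\frac{1-\beta}{64}\left(\|v_k\|^2+\|\nabla f(x_k)\|^2\right).}
\]
\end{lemma}

The restriction $\delta\le h$ is harmless, since larger frictions satisfy \eqref{eq:classical}. The gain lies in the lower bound on $\delta$, and it yields our main result.

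\begin{theorem}[Global acceleration]\label{thm:upper}
Let $(f,x_0)$ be a problem of order $p$ with constants $L,r$, where $f$ is $\mu$-strongly convex, and let $\kappa:=L/\mu$. There exists $c>0$, depending only on $p$, such that the parameters
\[
1-\beta=\frac{c}{N_p(\kappa)},\qquad \alpha=\frac{(1-\beta)^2}{\mu}
\]
give
\[
f(x_k)-\inf f\le4\exp\left(-\frac{ck}{242\,N_p(\kappa)}\right)(f(x_0)-\inf f),\qquad\forall k\in\N.
\]
\end{theorem}

\begin{proof}
Normalize the problem, so that $\mu=1/\kappa\le1$ and $\delta=h\sqrt\mu\le h$. If $p<\infty$, then $h=c\kappa^{-1/(2p)}$ and $\tau_p(Ch)=C^{p+1}c^p\delta$. If $p=\infty$, then $h=c/\log(e\kappa)$, and $\tau_p(Ch)^{1/2}=e^{-1/(2Ch)}$ is at most $\min\{h,\sqrt\mu\}$ for small $c$. Lemma \ref{lem:energy} therefore applies in both cases when $c$ is small.

Let $x^*$ be the minimizer, $y_k:=x_k-x^*$, and $Q_k:=\mu\|y_k\|^2+2\beta\sqrt\mu\ip{y_k}{v_k}$. Since $\mu\|y_k\|^2\le2f(x_k)$, we have $|Q_k|\le4H_k$. From \eqref{eq:xv} and $h\sqrt\mu+\beta=1$, we get
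\begin{align*}
Q_{k+1}&=\|\sqrt\mu\,y_k+v_{k+1}\|^2-\beta^2\|v_{k+1}\|^2\\
&=Q_k-2\delta\ip{g_k}{y_k}+(1-\beta^2)\|v_{k+1}\|^2\ \le\ Q_k-2\delta f(x_k)+4\delta\rho_k^2,
\end{align*}
where we used convexity and $\|v_{k+1}\|^2\le2\rho_k^2$. Thus $V_k:=Q_k+320W_k$ satisfies $156H_k\le V_k\le484H_k$ and
\[
V_{k+1}\le V_k-2\delta f(x_k)-\delta\rho_k^2\le V_k-2\delta H_k\le(1-\delta/242)V_k.
\]
The claim follows from \eqref{eq:basic}.
\end{proof}

As an example, take the regularized logistic loss
\[
f(x)=\frac1m\sum_{i=1}^m\log\big(1+e^{-\ip{a_i}{x}}\big)+\frac\mu2\|x\|^2,\qquad\|a_i\|\le1,\quad0<\mu\le\frac12.
\]
The second derivative of $\log(1+e^{-z})$ has modulus less than $1/3$ on the strip $|\mathrm{Im}\,z|\le1$. By Cauchy's estimates, $(f,0)$ has order $\infty$ with $L=r=1$. The heavy ball method therefore reaches accuracy $\epsilon$ in $O(\mu^{-1/2}\log(1/\mu)\log(1/\epsilon))$ iterations, whatever the data and the dimension.

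We next show that the friction threshold and the rate cannot be improved, including the logarithm. The following proposition is proved in Appendix \ref{app:cycles}.

\begin{proposition}[Cycles]\label{prop:cycles}
If $h\le2$ and $0<\delta\le\tau_p(ch)$, then there are a normalized problem of order $p$ on $\R$ and a point $x_{-1}$ satisfying \eqref{eq:init} for which the iterates are periodic and not constant. The function $f$ is semialgebraic and $1/4000$-strongly convex. It is a polynomial if $p=\infty$.
\end{proposition}

\begin{theorem}[Lower bound]\label{thm:lower}
Let $L,r,\mu>0$ with $\kappa:=L/\mu\ge4000$. For all $\alpha>0$ and $\beta\in(-1,1)$, there are a $\mu$-strongly convex problem of order $p$ on $\R$ with constants $L,r$, and a point $x_{-1}$ satisfying \eqref{eq:init}, such that
\[
\limsup_{k\to\infty}\,(f(x_k)-\inf f)^{1/k}\ge1-\frac{C}{N_p(\kappa)}.
\]
\end{theorem}

\begin{proof}
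As in \cite{GTD}, we show that the method either cycles or is slow on a quadratic. Normalize, and consider $f(x)=ax^2/2$ with $a\in\{\mu,1\}$ and $x_0=1$. The pairs $(x_0,x_{-1})$ allowed by \eqref{eq:init} span $\R^2$. For one of them, $\limsup|x_k|^{1/k}$ thus equals the largest modulus $\Lambda$ of a root of
\[
P(z):=(z-1)(z-\beta)+\alpha az.
\]
If $h>2$, take $a=1$. Then $P(-1)<0$ and $\Lambda>1$. If $h\le2$ and $\delta\le\tau_p(ch)$, use Proposition \ref{prop:cycles}.

In the remaining case, take $a=\mu$. The product of the roots is $\beta$, so $1-\Lambda\le\delta$. If $\alpha\mu\le\delta^2/4$, then $P(1-2\alpha\mu/\delta)\le0<P(1)$, so $1-\Lambda\le2\alpha\mu/\delta$. In all cases,
\[
1-\Lambda\le\min\{\delta,4\mu h^2/\delta\}.
\]
If $p<\infty$, then $h\le C\delta^{1/(p+1)}$, so the second term is at most $C/N_p(\kappa)$ whenever the first exceeds $1/N_p(\kappa)$. If $p=\infty$ and $\delta\ge\kappa^{-1/4}$, the second term is at most $16\kappa^{-3/4}$. If $p=\infty$ and $\delta<\kappa^{-1/4}$, then $h\le C/\log\kappa$, and the minimum is at most the geometric mean $2h\sqrt\mu$. Each time, $1-\Lambda\le C/N_p(\kappa)$.
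\end{proof}

These cycles arise because small friction is applied while the iterates still move fast. Decreasing the friction gradually removes the obstacle. To show this, we use an exact identity built on the trapezoidal rule, a tool that Marumo and Takeda \cite{MT} applied to a restarted method. Define
\[
E_k:=H_k-\frac h2\ip{g_k}{v_k},\qquad e_k:=f(x_{k+1})-f(x_k)-\frac12\ip{g_k+g_{k+1}}{x_{k+1}-x_k}.
\]

\begin{fact}\label{fact:trap}
For any differentiable $f$, and even if $\beta$ depends on $k$,
\[
E_{k+1}-E_k=-\frac{1-\beta^2}{2}\|v_k\|^2+\frac{(1-\beta)h}{2}\ip{g_k}{v_k}+e_k.
\]
\end{fact}

\begin{proof}
By definition, $E_{k+1}-E_k-e_k=\frac12\ip{hg_k+v_{k+1}-v_k}{v_k+v_{k+1}}$. Now substitute \eqref{eq:xv}.
\end{proof}

\begin{theorem}[Optimal rate with increasing momentum]\label{thm:schedule}
Let $f$ be convex with an $L$-Lipschitz gradient, an $M$-Lipschitz Hessian, and a minimizer $x^*$. Let $R:=\|x_0-x^*\|$ and $b>3$. There exist $c,C>0$, depending only on $b$, such that \eqref{eq:hb} with momentum $\beta_k:=k/(k+b)$ and step size $\alpha\le c/(L+MR)$ satisfies
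\[
f(x_k)-\inf f\le\frac{CR^2}{\alpha k^2},\qquad\forall k\ge1.
\]
\end{theorem}

\begin{proof}
Here constants depend only on $b$, and we do not rescale. We may assume that $\inf f=0$, and that $v_0=0$ since $\beta_0=0$. Let $a:=b-1>2$, $t_k:=k/a$, and $s_k:=1+t_{k+1}$. Then $s_k\beta_k=t_k$ and $s_k(1-\beta_k)=1+1/a$. Fix $\lambda\in(1,a/2)$, let $y_k:=x_k-x^*$, and set, in the spirit of \cite{SBC},
\[
Q_k:=\frac{\|y_k\|^2}{2h^2}+\frac{t_k}{h}\ip{y_k}{v_k},\qquad V_k:=Q_k+\lambda s_{k-1}^2E_k.
\]
Let $\zeta:=h\sqrt L$, which is small. Since $\|g_k\|^2\le2Lf(x_k)$, the quantities $h\ip{g_k}{v_k}$, $E_k-H_k$, and $\|v_{k+1}\|^2-\beta_k^2\|v_k\|^2$ are all $O(\zeta)H_k$. As $Q_k\ge-t_k^2\|v_k\|^2/2\ge-s_{k-1}^2H_k$ and $\lambda>1$, we obtain
\begin{equation}\label{eq:V}
s_k^2H_k\le CV_k,\qquad V_0\le CR^2/h^2.
\end{equation}
Expanding with \eqref{eq:xv} gives $Q_{k+1}-Q_k=-s_k\ip{g_k}{y_k}+(s_k-\frac12)\|v_{k+1}\|^2$. By convexity, Fact \ref{fact:trap}, and $s_k^2-s_{k-1}^2\le2s_k/a$, it follows that
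\[
\frac{V_{k+1}-V_k}{s_k}\le-\Big(1-\frac{2\lambda}{a}\Big)f(x_k)+q(\beta_k)\|v_k\|^2+C\zeta H_k+\lambda s_k|e_k|,
\]
where $q(\beta):=\beta^2+\lambda/a-\lambda(1+1/a)(1+\beta)/2$. The function $q$ is convex, with $q(0)=\lambda(1/a-1)/2<0$ and $q(1)=1-\lambda<0$. The first two terms therefore add up to at most $-c_1H_k$, where $c_1>0$ depends only on $b$.

The error bound for the trapezoidal rule gives $|e_k|\le Mh^3\|v_{k+1}\|^3/12\le CMh^3H_k^{3/2}$. If $V_k\le V_0$, then $s_k\sqrt{H_k}\le CR/h$ by \eqref{eq:V}, and so $s_k|e_k|\le C\alpha MR\,H_k$. When $\alpha(L+MR)$ is small, this yields $V_{k+1}\le V_k$. By induction $V_k\le V_0$ for all $k$, and \eqref{eq:V} completes the proof.
\end{proof}

The order $1/k^2$ is optimal in high dimension, already for quadratics \cite{Nesterov}. If $f$ is also $\mu$-strongly convex, then $O(1/\sqrt{\alpha\mu})$ iterations halve the distance to $x^*$. Repeating the schedule with this period gains a digit every $O(\sqrt{(L+MR)/\mu})$ iterations. When $MR=O(L)$ this is $O(\sqrt\kappa)$, whereas constant parameters need $\Omega(\kappa^{3/4})$.

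We now turn to nonconvex functions. In the semialgebraic case we rely on the following estimate, proved in Appendix \ref{app:tame}. A Lipschitz gradient alone would give $Ch\rho_k^2$ on its right-hand side.

\begin{lemma}\label{lem:tame}
Consider a normalized problem of order $1$ with $f$ semialgebraic, and let $\epsilon>0$. There exist $c,C>0$, depending only on $f$ and $\epsilon$, with the following property. If $0\le\delta\le h\le c$, $\ell:=\lceil1/h\rceil$, and $H_j\le4$ for $k\le j\le k+\ell$, then $\rho_k/C\le\rho_j\le C\rho_k$ for these $j$, and
\[
\sum_{j=k}^{k+\ell-1}|e_j|\le Ch^{2-\epsilon}\rho_k^2.
\]
\end{lemma}

\begin{theorem}[Length formula with small friction]\label{thm:length}
Let $f:\R^n\to\R$ be coercive, $X_0\subset\R^n$ be bounded, and $1\le s<3/2$. There exist $\bar\alpha,c,C>0$ and $\vartheta\in[1/2,1)$, depending on $f$, $X_0$, and $s$, such that the following holds for all $\alpha\le\bar\alpha$ and $x_0\in X_0$. Suppose that either
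\begin{enumerate}
\item[(i)] $f$ is real analytic and $e^{-c/\sqrt\alpha}\le1-\beta\le\sqrt\alpha$, or
\item[(ii)] $f$ is semialgebraic with a locally Lipschitz gradient and $\alpha^s\le1-\beta\le\sqrt\alpha$.
\end{enumerate}
Then the iterates converge to a critical point of $f$, and
\[
\sum_{k=0}^\infty\|x_{k+1}-x_k\|\le\frac{C\sqrt\alpha}{1-\beta}\,(f(x_0)-\inf f)^{1-\vartheta}.
\]
\end{theorem}

\begin{proof}
Fix the product $Lr^2$ above $\sup_{X_0}f-\inf f$. This fixes the compact set $X$. For $L\ge1$ large enough, the problem has order $\infty$ in case (i), by Cauchy's estimates, and order $1$ in case (ii). Normalize it. We first find $\ell\ge1$, and numbers $W_k$ with the two-sided bounds of Lemma \ref{lem:energy}, such that $H_k\le4$ for all $k$ and
\begin{equation}\label{eq:block}
W_{k+\ell}\le W_k-c\ell\delta\rho_k^2,\qquad\sum_{j=k}^{k+\ell-1}\|x_{j+1}-x_j\|\le C\ell h\rho_k,\qquad\forall k\in\ell\N.
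\end{equation}
In case (i), this is Lemma \ref{lem:energy} with $\ell=1$.

In case (ii), take $\ell:=\lceil1/h\rceil$ and $W_k:=E_k+\delta\ip{g_k}{v_k}/(8h)$. While $H_j\le4$, Fact \ref{fact:trap} and Lemma \ref{lem:cross} below give the two-sided bounds and $W_{j+1}\le W_j-\delta\rho_j^2/64+e_j$. Since $e_j=O(h^2)$, the sequence $W_j$ increases by $O(h)$ at most during $\ell$ steps. A block that starts with $W_k\le W_0$ therefore satisfies $H_j\le3H_0+O(h)\le4$ throughout, by induction on $j$. Apply Lemma \ref{lem:tame} with $\epsilon<3-2s$. The errors $e_j$ add up to $O(h^{2-\epsilon}\rho_k^2)$, which is negligible compared with $\ell\delta\rho_k^2\ge ch^{2s-1}\rho_k^2$. This proves \eqref{eq:block} block by block.

The set $\Gamma$ of critical values of $f$ in $X$ is finite. By the \L{}ojasiewicz inequality \cite{BDL} and compactness, $d(f(x),\Gamma)^\vartheta\le C\|\nabla f(x)\|$ on $X$ for some $\vartheta\in[1/2,1)$. Recall that $|W_k-f(x_k)|\le\rho_k^2$, $\ell\delta\le2$, and $\rho_k\le8$. Every $u\in[W_k-c\ell\delta\rho_k^2,W_k]$ thus satisfies $d(u,\Gamma)^\vartheta\le C\rho_k$. For $k\in\ell\N$ these intervals have disjoint interiors and lie in $[0,W_0]$. Hence
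\[
\ell\delta\sum_{k\in\ell\N}\rho_k\le C\int_0^{W_0}\frac{du}{d(u,\Gamma)^\vartheta}\le CW_0^{1-\vartheta}.
\]
Together with \eqref{eq:block} and \eqref{eq:basic}, this bounds the length. The limit is critical because $\rho_k\to0$ along $\ell\N$.
\end{proof}

A single piecewise quadratic function shows that the exponent in case (ii) is sharp. The proof is in Appendix \ref{app:kink}.

\begin{proposition}\label{prop:kink}
Let $f(x):=x^2/2$ for $x\ge0$ and $f(x):=2x^2$ for $x<0$, and let $s>3/2$. There are arbitrarily small $\alpha>0$ such that, with $1-\beta=\alpha^s$, some initial points satisfying $|x_0|\le1$ and \eqref{eq:init} generate unbounded iterates.
\end{proposition}

Our last result concerns stationary points, for which the gradient method has the classical bound $O(\epsilon^{-2})$. Okamura, Marumo, and Takeda \cite{OMT} showed that averages of the continuous-time heavy ball achieve $O(\epsilon^{-7/4})$. The energy formula carries this averaging argument over to \eqref{eq:hb}, with no restarts.

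\begin{theorem}[Stationary points]\label{thm:stationary}
Consider a normalized problem of order $p\ge2$, and let $0<\epsilon\le c$. With constant parameters depending only on $p$ and $\epsilon$, a weighted average $\bar x$ of consecutive iterates satisfies $\|\nabla f(\bar x)\|\le C\epsilon$ within $C\epsilon^{-7/4-1/(4p)}$ iterations if $p<\infty$, and within $C\epsilon^{-7/4}\log(1/\epsilon)$ iterations if $p=\infty$.
\end{theorem}

\begin{proof}
Let $\gamma:=\epsilon^{1/4}$ and use the parameters of Theorem \ref{thm:upper} with $\mu$ replaced by $\gamma^2$, so that $\delta=h\gamma=c/N_p(\gamma^{-2})$. Lemma \ref{lem:energy} gives $\sum_k\rho_k^2\le C/\delta$. Among the first $\lceil\gamma^{-6}\rceil$ blocks of $\ell:=2\lceil1/\delta\rceil$ iterates, there is thus one on which the mean of $\rho_k$ is at most $C\gamma^3$. Relabel its indices $1,\ldots,\ell$. Let $w_j$ be proportional to $\min\{j,\ell-j\}$ with sum $1$, and let $\bar x:=\sum_jw_jx_j$. Summation by parts in \eqref{eq:xv} gives
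\[
h\sum_{j=1}^\ell w_jg_j=\sum_{j=1}^\ell(w_j-w_{j-1}-\delta w_j)v_j.
\]
The coefficients on the right are $O(\delta/\ell)$, so $\|\sum_jw_jg_j\|\le C\gamma^4$. The block has diameter at most $Ch\ell\gamma^3\le C\gamma^2$. Since the Hessian is Lipschitz, $\|\nabla f(\bar x)-\sum_jw_jg_j\|\le C\gamma^4$ as well. The number of iterations is $O(\gamma^{-6}N_p(\gamma^{-2}))$, as claimed.
\end{proof}

\section{Proof of the energy formula}\label{sec:energy}

Consider a normalized problem of order $p$ and the frictionless step
\[
\Phi(x,v):=\big(x+hv-h^2\nabla f(x),\ v-h\nabla f(x)\big),
\]
so that $(x_{k+1},v_{k+1})=\Phi(x_k,\beta v_k)$. We need a function that $\Phi$ nearly preserves. Its error must be proportional to $\rho^2$, independent of the dimension, and controlled by the $p$ available derivatives. We build it from finite differences along the orbit of $\Phi$, following the idea of interpolating vector fields of Gelfreich and Vieiro \cite{GV}. With $(x^j,v^j):=\Phi^j(x,v)$, define
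\begin{gather*}
a_j:=f(x^j)-f(x)-\frac12\|v^{j+1}-v\|^2,\qquad A_i:=\sum_{j=0}^i(-1)^j\binom ij a_j,\\
\mathcal H_m(x,v):=H(x,v)+\sum_{i=0}^m\frac{A_i}{i+1}.
\end{gather*}
For complex arguments, the inner products and squared norms in these definitions are extended bilinearly.

\begin{lemma}\label{lem:formal}
If $f$ is analytic near $x$ and $v\in\mathbb C^n$, then $A_i=O(h^{\max\{i,1\}})$ and $\mathcal H_m\circ\Phi-\mathcal H_m=O(h^{m+1})$ at $(x,v)$ as $h\to0$.
\end{lemma}

\begin{proof}
We work with formal power series in $h$ whose coefficients are analytic functions of $(x,v)$. The operator $\Delta\varphi:=\varphi\circ\Phi-\varphi$ raises the order in $h$. Hence
\[
\mathcal P:=\sum_{i\ge0}\frac{(-\Delta)^i}{i+1},\qquad\mathcal D:=\Delta\mathcal P=\log(1+\Delta)
\]
are well defined and commute with $\Delta$. Moreover, $\mathcal D$ obeys the chain rule. Indeed, for analytic $G$, the identity $(1+\Delta)^tG(\varphi)=G((1+\Delta)^t\varphi)$ holds for all $t\in\N$. Each coefficient is a polynomial in $t$, so it holds for all real $t$, and we may differentiate at $t=0$.

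Let $S:=\|v^1\|^2/2-f(x)$. Since $x^1-x=hv^1$ and $v^1-v=-h\nabla f(x)$,
\[
\Delta\ip{v}{\mathcal Dx}=\ip{v^1}{\mathcal Dx^1}-\ip{v}{\mathcal Dx}=h\ip{v^1}{\mathcal Dv^1}-h\ip{\nabla f(x)}{\mathcal Dx}=h\mathcal DS.
\]
As $\mathcal Dx=h\mathcal Pv^1$, the series $\mathcal H_\infty:=\ip{v}{\mathcal Pv^1}-\mathcal PS$ satisfies $\Delta\mathcal H_\infty=0$. Now $\ip{v}{v^{j+1}}-S\circ\Phi^j=H+a_j$. Therefore $\ip{v}{(-\Delta)^iv^1}-(-\Delta)^iS$, which is $O(h^i)$, equals $H+A_0$ for $i=0$ and $A_i$ for $i\ge1$. Since $A_0=O(h^2)$, the first claim follows. So does the second, because $\mathcal H_m-\mathcal H_\infty=O(h^{m+1})$.
\end{proof}

Schwarz's lemma in the variable $h$ turns these orders of vanishing into uniform estimates.

\begin{proposition}\label{prop:modified}
For $h\le c$, there exists $m$, depending only on $p$ and $h$, such that for all $\beta\in[0,1]$ and all $(x,v)$ with $H(x,v)\le4$,
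\begin{gather*}
|\mathcal H_m(x,v)-H(x,v)|\le Ch\rho^2,\\
\mathcal H_m(\Phi(x,\beta v))-\mathcal H_m(x,v)\le-\frac{1-\beta^2}{2}\|v\|^2+\big(Ch\delta+\tau_p(Ch)\big)\rho^2,
\end{gather*}
where $\rho:=\rho(x,v)$.
\end{proposition}

\begin{proof}
Fix $(x,v)$ and recall that $\rho\le8$. Let $F$ be the Taylor series of $f$ at $x$ if $p=\infty$, and its Taylor polynomial of degree $p$ otherwise. We first prove the estimates with $F$ in place of $f$.

We have $\|D^jF(x)\|\le(j-2)!$ for $j\ge2$, and complexification multiplies the norm of a $j$-linear form by at most $2^{j/2}$. Hence $\|\nabla^2F\|\le4$ on the complex ball of radius $1/4$ about $x$. Let $h,\zeta\in\mathbb C$ with $|h|\le1/(100(i+2))$ and $|\zeta|\le2$. By induction on $j\le i+2$, the orbit of $(x,\zeta v)$ satisfies
\[
\|v^j\|\le3\rho,\qquad\|x^j-x\|\le3\rho/100<1/4,\qquad\|\nabla F(x^j)\|\le2\rho.
\]
In particular $|F(x^j)-F(x)|\le\rho^2$. The values of $A_i$ and $\mathcal H_i\circ\Phi-\mathcal H_i$ at $(x,\zeta v)$ are thus holomorphic in $(h,\zeta)$ and bounded by $C2^i\rho^2$. By Lemma \ref{lem:formal} and Schwarz's lemma, there is an absolute constant $C_1\ge100$ such that
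\begin{equation}\label{eq:schwarz}
|A_i|\le\big(C_1(i+2)|h|\big)^{\max\{i,1\}}\rho^2,\qquad|\mathcal H_i\circ\Phi-\mathcal H_i|\le\big(C_1(i+2)|h|\big)^{i+1}\rho^2.
\end{equation}

Return to real $h>0$. Take $m:=p$ if $p<\infty$, and $m:=\lfloor1/(2eC_1h)\rfloor$ if $p=\infty$. For small $h$ we have $C_1(m+2)h\le1/e$. The second bound in \eqref{eq:schwarz}, with $\zeta=\beta$, gives
\[
|\mathcal H_m(\Phi(x,\beta v))-\mathcal H_m(x,\beta v)|\le\tau_p(Ch)\rho^2.
\]
Summing the first bound gives $|(\mathcal H_m-H)(x,\zeta v)|\le Ch\rho^2$ for $|\zeta|\le2$. Cauchy's estimate in $\zeta$ then yields
\[
\mathcal H_m(x,\beta v)-\mathcal H_m(x,v)\le-\frac{1-\beta^2}{2}\|v\|^2+Ch\delta\rho^2.
\]
This proves both estimates for $F$. If $p=\infty$, then $f=F$ on $B(x,1/4)$ and we are done.

If $p<\infty$, then $|f(y)-F(y)|\le\|y-x\|^{p+1}$ and $\|\nabla f(y)-\nabla F(y)\|\le\|y-x\|^p$ on $B(x,1)$. The estimates involve only the first $p+2$ iterates of $(x,v)$ and $(x,\beta v)$. For both $f$ and $F$, the positions of these iterates lie within $Ch\rho$ of $x$. By induction, the velocities computed with $f$ and with $F$ differ by at most $Ch(h\rho)^p$, and the positions by at most $Ch^2(h\rho)^p$. Each function value and each squared norm that occurs therefore changes by at most $C(h\rho)^{p+1}\le\tau_p(Ch)\rho^2$ when $F$ is replaced by $f$.
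\end{proof}

Friction dissipates only the velocity. To recover the gradient, we add the cross term of Haraux and Jendoubi \cite{HJ}.

\begin{lemma}\label{lem:cross}
Let $0<\delta\le h\le c$ and $H_k\le4$. Suppose that numbers $\widetilde E_k,\widetilde E_{k+1},e$ satisfy
\[
|\widetilde E_k-H_k|\le Ch\rho_k^2,\qquad\widetilde E_{k+1}-\widetilde E_k\le-\frac{1-\beta^2}{2}\|v_k\|^2+\frac{\delta}{64}\rho_k^2+e,
\]
and let $W_j:=\widetilde E_j+\delta\ip{g_j}{v_j}/(8h)$. Then $|W_k-H_k|\le H_k/2$, $|W_k-f(x_k)|\le\rho_k^2$, and $W_{k+1}\le W_k-\delta\rho_k^2/64+e$.
\end{lemma}

\begin{proof}
Since $\|g_k\|^2\le16f(x_k)$, the cross term is at most $\min\{H_k/\sqrt8,\rho_k^2/16\}$ in absolute value. With \eqref{eq:basic}, this gives the first two claims. Next,
\begin{align*}
\ip{g_{k+1}}{v_{k+1}}-\ip{g_k}{v_k}&=\ip{g_{k+1}-g_k}{v_{k+1}}-\delta\ip{g_k}{v_k}-h\|g_k\|^2\\
&\le h\big(\|v_{k+1}\|^2+\|g_k\|\|v_k\|-\|g_k\|^2\big)\le h\Big(\frac52\|v_k\|^2-\frac14\|g_k\|^2\Big).
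\end{align*}
As $1-\beta^2\ge\delta$, we obtain $W_{k+1}-W_k\le-3\delta\|v_k\|^2/16-\delta\|g_k\|^2/32+\delta\rho_k^2/64+e$, which implies the last claim.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:energy}]
Choose the constants of the lemma so that the factor $Ch\delta+\tau_p(Ch)$ in Proposition \ref{prop:modified} is at most $\delta/64$. Whenever $H_k\le4$, Lemma \ref{lem:cross} then applies with $\widetilde E_k:=\mathcal H_m(x_k,v_k)$ and $e=0$. If $H_0,\ldots,H_k\le4$, it follows that $H_k\le2W_k\le2W_0\le3(1+8h^2)$. Hence $H_{k+1}\le H_k+Ch\le4$, and induction completes the proof.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Once the initial gap is normalized, smoothness determines how little friction the heavy ball method tolerates, and hence how much it accelerates. We have not optimized the constants. Unlike the global result of \cite{JLL}, Theorem \ref{thm:length} assumes coercivity, and it leaves the endpoint $s=3/2$ open. Our lower bounds concern constant parameters, and we do not determine the best rate of arbitrary schedules when only the gradient is Lipschitz.

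\appendix

\section{Proof of Proposition \ref{prop:cycles}}\label{app:cycles}

Choose an even integer $K$ such that $\omega:=2\pi/K\in[h/40,h/20]$. In particular $\omega\le1/10$. Let $\theta_k:=(k+1/4)\omega$. Then $\cos K\theta_k=0$ and $\sin K\theta_k=1$, and $\cos\theta_0,\ldots,\cos\theta_{K-1}$ are the $K$ distinct roots of the Chebyshev polynomial $T_K$. The points visited on the way down interlace with those visited on the way up. This allows a force that depends only on the position to cancel the friction.

\medskip\noindent\emph{The case $p=\infty$.} Let $x_k:=\cos\theta_k$. We have $T_{K-1}(x_k)=\cos(K\theta_k-\theta_k)=\sin\theta_k$ and
\[
x_{k+1}-(1+\beta)x_k+\beta x_{k-1}=-(1+\beta)(1-\cos\omega)x_k-\delta\sin\omega\sin\theta_k.
\]
Thus $(x_k)$ solves \eqref{eq:hb} for the polynomial defined by $f(0)=0$ and
\[
f'(x):=ax+bT_{K-1}(x),\qquad a:=\frac{(1+\beta)(1-\cos\omega)}{h^2},\qquad b:=\frac{\delta\sin\omega}{h^2}.
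\]
For small $c$ we have $a\in[1/2000,1/400]$. On the complex disc $|z|\le200$, we have $|T_{K-1}'|\le e^{C/h}$, while $0<b\le e^{-1/(ch)}/h$. Hence $|bT_{K-1}'|\le1/4000$ on this disc if $c$ is small. Since $K-1$ is odd, $f'(0)=0$ and $T_{K-1}'>0$ on $\R\setminus[-1,1]$. Therefore $f''\ge1/4000$ on $\R$, $\inf f=0$, and $\{f\le4\}\subset[-180,180]$. As $|f''|\le1$ on the disc, Cauchy's estimates give $|f^{(j+1)}|\le(j-1)!$ on $[-181,181]$ for all $j\ge1$, and $f(x_0)\le1$. Finally, $|x_0-x_{-1}|\le\omega^2/4$ and $\alpha f'(x_0)\ge\omega^2/2$, so \eqref{eq:init} holds.

\medskip\noindent\emph{The case $p<\infty$.} The Chebyshev roots cluster near $\pm1$, so we cancel the friction only in the middle of each swing. Fix a smooth $2\pi$-periodic function $\chi$ with mean $1$ that vanishes where $|\cos\theta|\ge1/2$. Write $\beta=e^{-2\sigma\omega}$. Since $\delta\le(ch)^{p+1}$, we have $\sigma=O(\delta/h)=O(c\omega)$. Let
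\[
Z(\theta):=\exp\Big(\sigma\int_0^\theta\chi\Big),\qquad x_k:=e^{-\sigma\theta_k}Z(\theta_k)\cos\theta_k.
\]
This sequence has period $K$, and $|x_k-\cos\theta_k|\le C\sigma\le\omega/16$ for small $c$. With $Z_k:=Z(\theta_k)$, the residual $\xi_k:=x_{k+1}-2\sqrt\beta\cos\omega\,x_k+\beta x_{k-1}$ equals
\[
\sqrt\beta\,e^{-\sigma\theta_k}\big[(Z_{k+1}-2Z_k+Z_{k-1})\cos\omega\cos\theta_k-(Z_{k+1}-Z_{k-1})\sin\omega\sin\theta_k\big].
\]
Hence $\xi_k=O(\sigma\omega^2)=O(\delta h)$, and $\xi_k=0$ unless $|\cos\theta_k|\le1/2+\omega$. A root of $T_K$ in this range is at distance at least $\omega/4$ from the other roots. So if $\xi_k\neq0$, then $x_k$ is at distance at least $\omega/8$ from the other points of the cycle.

Let $\varphi(u):=\max\{1-u^2,0\}^{p+1}$ and
\[
f'(x):=ax-\sum_{k=0}^{K-1}\frac{\xi_k}{h^2}\,\varphi\Big(\frac{16(x-x_k)}{\omega}\Big),\qquad a:=\frac{1+\beta-2\sqrt\beta\cos\omega}{h^2}.
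\]
Then $\alpha f'(x_k)=\alpha ax_k-\xi_k$, which is \eqref{eq:hb}. For $0\le j\le p$, the $j$th derivative of the sum is $O(\delta h^{-1-j})=O(c)$, because the nonzero bumps do not overlap. For small $c$ we also have $a\in[1/2000,1/300]$. Hence $1/4000\le f''\le1$ and $|f^{(j+1)}|\le1$ for $2\le j\le p$. The minimizer is $O(c)$ and $|x_0|\le1+\omega/16$, so $f(x_0)-\inf f\le1$. We fix the constant of integration so that $\inf f=0$. Finally, $|x_0-x_{-1}|\le\omega^2/4+O(\sigma\omega)\le\omega^2/2\le\alpha f'(x_0)$. \qed

\section{Proof of Lemma \ref{lem:tame}}\label{app:tame}

By \eqref{eq:xv}, both $v_{j+1}-v_j$ and $g_{j+1}-g_j$ have norm at most $2h\rho_j$. Thus $\rho_{j+1}=(1+O(h))\rho_j$, which proves the first claim. Write $\rho:=\rho_k$. Since $x_{j+1}-2x_j+x_{j-1}=-h\delta v_j-h^2g_j$, the finite differences of $(x_j)$ of order $i=1,2,3$ are $O(h^i\rho)$. Also, $|e_j|\le Ch^2\rho^2$.

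We use two standard observations. Their constants depend on an integer $D$ to be chosen.
\begin{enumerate}
\item[(a)] Let $q$ be a polynomial of degree at most $D$ on an interval with integer endpoints that contains at least $D+4$ integers, and let $0\le i\le3$. If the $i$th finite differences of $q$ at these integers are bounded by $B$, then $\|q^{(i)}\|\le CB$ on the interval. Indeed, Lagrange interpolation at $D+1$ well-spread integers bounds the $i$th difference polynomial and all its derivatives, and $q^{(i)}$ is a fixed linear combination of these.
\item[(b)] Let $u$ range over a semialgebraic family of functions on intervals, with $|u|\le B$. There is a set $\Sigma$ of boundedly many points, including the endpoints, such that $|u^{(D)}(t)|\le CB/d(t,\Sigma)^D$ off $\Sigma$. Indeed, choose $\Sigma$ so that $u,\ldots,u^{(D)}$ are continuous and monotone between its points, and apply the mean value theorem $D$ times. This estimate is familiar from Yomdin--Gromov parametrizations \cite{Yomdin}.
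\end{enumerate}

\noindent\emph{Step 1: the iterates are nearly piecewise polynomial.} Write \eqref{eq:xv} as $z_{j+1}=z_j+h\Psi(z_j)$, where $z_j:=(x_j,v_j)$ and
\[
\Psi(x,v):=\big(\beta v-h\nabla f(x),\ -(\delta/h)v-\nabla f(x)\big).
\]
The maps $\Psi$ form a semialgebraic family. They are uniformly Lipschitz on $B(z_j,1)$, and $\|\Psi(z_j)\|\le C\rho$. We may assume that $\eta:=\epsilon/2<1$. Split the $\ell$ steps into $O(h^{-\eta})$ stretches of at most $h^{\eta-1}$ steps, and consider a stretch that starts, after relabeling, at $j=0$. We run an approximate Picard iteration,
\[
z^{[0]}_j:=z_0,\qquad z_j^{[i+1]}:=z_0+h\sum_{t<j}P^{[i]}_t,
\]
where $P_t^{[i]}$ is a piecewise polynomial in $t$ of degree less than $D$, within $Ch^4\rho$ of $\Psi(z_t^{[i]})$ at the integers. Then $z^{[i+1]}$ is piecewise polynomial of degree at most $D$, with the same pieces. The errors $\varepsilon_i:=\max_j\|z_j^{[i]}-z_j\|$ satisfy $\varepsilon_0\le Ch^\eta\rho$ and $\varepsilon_{i+1}\le Ch^\eta\varepsilon_i+Ch^4\rho$. Hence $\varepsilon_I\le Ch^4\rho$ for $I:=\lceil4/\eta\rceil$.

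It remains to construct $P^{[i]}$ on each piece of $z^{[i]}$. A piece with fewer than $D+4$ integers is split into singletons. On any other piece, (a) shows that $z_t^{[i]}$ stays within $Ch^\eta\rho$ of $z_0$ for real $t$. So (b) applies to the coordinates of $t\mapsto\Psi(z_t^{[i]})$, with $B=C\rho$. Treat the integers within distance $1$ of $\Sigma$ as singletons. Cover the rest by intervals whose length is $h^{4/D}$ times their distance to $\Sigma$, and use Taylor polynomials there. This multiplies the number of pieces by at most $Ch^{-4/D}\log(1/h)$. For $D$ large in terms of $\eta$, the final number of pieces over all stretches is $O(h^{-2\eta})=O(h^{-\epsilon})$.

\medskip\noindent\emph{Step 2: summation of the errors.} The steps that join two pieces, or lie in a piece with fewer than $D+4$ integers, contribute $O(h^{2-\epsilon}\rho^2)$ in total. On any other piece, $x_j=q(j)+O(h^4\rho)$ for a polynomial $q$ of degree at most $D$. By (a), $\|q^{(i)}\|\le Ch^i\rho$ for $i=1,2,3$. The function $\phi:=f\circ q$ has a Lipschitz derivative, with $|\phi''|\le Ch^2\rho^2$. It belongs to a fixed semialgebraic family, so $\phi''$ has boundedly many intervals of monotonicity and total variation $O(h^2\rho^2)$. The quantities
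\[
\tilde e_j:=\phi(j+1)-\phi(j)-\tfrac12\big(\phi'(j)+\phi'(j+1)\big)
\]
are bounded by the oscillation of $\phi''$ on $(j,j+1)$. Their absolute values thus add up to $O(h^2\rho^2)$ on the piece.

Finally, let $d:=q(j+1)-q(j)$. Then $q'(j)=d-q''(j)/2+O(h^3\rho)$ and $q'(j+1)=d+q''(j)/2+O(h^3\rho)$. The gradients at $q(j)$ and $q(j+1)$ are $O(\rho)$ and differ by $O(h\rho)$. Hence $e_j=\tilde e_j+O(h^3\rho^2)$. Summing over $O(1/h)$ steps and $O(h^{-\epsilon})$ pieces proves the lemma. \qed

\section{Proof of Proposition \ref{prop:kink}}\label{app:kink}

Let $h:=\sqrt\alpha$, so that $\delta=h^{2s}=o(h^3)$. The solution of $u''=-f'(u)$ with $u(0)=0$ and $u'(0)=-1$ has period $T:=3\pi/2$. It equals $-\sin(2t)/2$ on $[0,T/3]$ and $\sin(t-T/3)$ on $[T/3,T]$.

Start \eqref{eq:xv} at $x_0=0$ and $v_0=-1/\beta$, so that $x_1=-h=u(h)+O(h^3)$. For $kh\le2\pi$, the values $u(kh)$ satisfy \eqref{eq:hb} up to $O(h^4)$, except at boundedly many steps next to a zero of $u$, where the residual is $O(h^3)$. The discrete Gr\"onwall inequality, applied to \eqref{eq:xv}, gives $x_k=u(kh)+O(h^2)$ in this range.

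Let $K\equiv1\pmod3$ be large. Then $x_K$ depends continuously on $h$, and it changes sign as $Kh$ runs through $[T-CK^{-2},T+CK^{-2}]$. Choose $h$ in this range with $x_K=0$. For $j:=(K-1)/3$, we have
\[
x_j=-h/3+O(h^2),\qquad x_{j+1}=2h/3+O(h^2).
\]
Among the first $K$ steps, this is the only one that contains $0$ in its interior. On the others $f$ is quadratic and $e_k=0$. A direct computation gives $e_j=\frac32|x_j|x_{j+1}=h^2/3+O(h^3)$. By Fact \ref{fact:trap},
\[
\frac{v_K^2-v_0^2}{2}=E_K-E_0=\frac{h^2}{3}+O(h^3)+O(\delta/h)>0.
\]
Since $v_K<0$, we have $(x_K,v_K)=\lambda(x_0,v_0)$ with $\lambda>1$. The recursion is positively homogeneous, so $x_{k+K}=\lambda x_k$ for all $k$, and the iterates are unbounded.

To satisfy \eqref{eq:init}, we shift the origin of time. Let $k$ be the first index with $v_k<0\le v_{k+1}$. Then $\beta|v_k|+|v_{k+1}|=h|g_k|$, and both $x_k$ and $x_{k+1}$ equal $-1/2+o(1)$. One of the indices $i\in\{k,k+1\}$ therefore satisfies $|v_i|\le h|g_k|/(1+\beta)\le h|g_i|$, and we start there. \qed

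\end{document}
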